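\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\td}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{{\rm wt}}
\newcommand{\pf}{\noindent{\bfseries Proof. }}

\begin{document}
\title[Letters at infinity and extremal weight crystals]
{Letters at infinity and the Littlewood-Richardson rule of extremal weight crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

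\begin{abstract}
We give a short proof of Kwon's Littlewood-Richardson rule for extremal weight $\gl_\infty$-crystals of non-negative level. Once letters at $-\infty$ and $+\infty$ are adjoined to the alphabet $\Z$, the connected components of any tensor product of such crystals correspond bijectively to highest weight elements, and the classical Littlewood-Richardson rule counts these. We also recover the classification of these crystals and the description of their Grothendieck ring by an Ore extension.
\end{abstract}

\maketitle

\section{Introduction}
To each integral weight $\xi$ of a symmetrizable Kac-Moody algebra, Kashiwara \cite{Kas94} attached an extremal weight module, with a crystal base $\B(\xi)$. For $\gl_\infty$ the crystal $\B(\xi)$ usually has no highest or lowest weight element, and the tensor product of two such crystals depends on the order of the factors. Following his work on type $A_{+\infty}$ \cite{K09}, Kwon \cite{K11} proved that the extremal weight $\gl_\infty$-crystals of non-negative level are the products
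$$\B_\mu\otimes\B_\nu^\vee\otimes\B(\Lambda),$$
where $\B_\mu$ is the crystal of tableaux of shape $\mu$ with entries in $\Z$ and $\Lambda$ is dominant. His main theorem \cite[Theorem 5.14]{K11} decomposes the tensor product of any two of them.

Kwon's proof rests on bicrystals of infinite binary matrices. It passes through two crystal dualities, the commutation of $\B_\mu$ with $\B_\nu^\vee$, Pieri rules, and non-commutative Cauchy identities. Naito and Sagaki \cite{NS} treated types $B_\infty$, $C_\infty$, $D_\infty$ by Lakshmibai-Seshadri paths, and noted that their method also applies in type $A_\infty$. They distinguish four cases, according as each factor is dominant or of level zero, and in the hardest case they show that multiplicities in finite rank stabilize. For those types see also Lecouvey \cite{Le} and Heo \cite{H}.

Our aim is to prove Kwon's theorem by a single argument, which uses only the signature rule and standard facts on $\gl_n$-crystals.

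The idea is as follows. Let $X$ be a tensor product, in any order, of crystals $\B_\mu$, $\B_\nu^\vee$ and $\B(\Lambda)$. Raise an element of $X$ as far as possible inside a large interval $[p,q]$. Some letters end up next to $p$, some dual letters end up next to $q$, and everything else stays in a bounded region. When the interval grows, the two outer groups just follow its endpoints. We therefore regard them as new letters, situated at $-\infty$ and $+\infty$. This turns $X$ into a set $\wh X$, and we obtain a bijection (Theorem \ref{bijection})
$$\{\text{highest weight elements of }\wh X\}\ \longrightarrow\ \{\text{connected components of }X\}.$$
The left side is counted one tensor factor at a time (Proposition \ref{count}), and Kwon's formula appears as a product of three matrices (Theorem \ref{main}). No separate proof of connectedness, commutation relations or Pieri rules is needed.

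Several ingredients have precedents. Kwon pushes tableaux to the two ends of an interval in his proofs of connectedness \cite[Propositions 3.4 and 3.15]{K11}. Comparing highest weight elements in successive finite ranks, as we do in Lemma \ref{slide}(2), is an idea of \cite{NS}. The counting of highest weight elements by a dominance condition goes back to \cite{Na,Li}. Our contribution is the enlarged alphabet and the resulting bijection, which handles all products at once. No result of \cite{K09,K11,NS} is used.

Section 2 fixes notation and lists the facts we use. Section 3 contains the bijection and the count. Section 4 identifies the components, and Section 5 deduces the Littlewood-Richardson rule and the structure of the Grothendieck ring. References to \cite{K11} follow the numbering of the arXiv version.

\section{Crystals}
\subsection{Weights and regular crystals}
We realize the weight lattice $P$ of $\gl_\infty$ as the group of integer sequences $\xi=(\xi_j)_{j\in\Z}$ which are constant for $j\ll0$ and zero for $j\gg0$. The constant is the {\it level} of $\xi$. Let $\epsilon_j$ be the unit vectors, $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\langle\xi,h_i\rangle=\xi_i-\xi_{i+1}$. The fundamental weight $\Lambda_i$ is the indicator function of $(-\infty,i]$. The dominant weights of level $m\geq0$ are
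$$\Lambda_\lambda=\Lambda_{\lambda_1}+\cdots+\Lambda_{\lambda_m},\qquad \lambda\in\Z_+^m=\{\,\lambda\in\Z^m\,|\,\lambda_1\geq\cdots\geq\lambda_m\,\}.$$
Here $\Z_+^0=\{\emptyset\}$ and $\Lambda_\emptyset=0$.

Tensor products follow Kashiwara's convention, so that
\begin{equation}\label{tensor}
\varepsilon_i(x\otimes y)=\max\{\varepsilon_i(x),\ \varepsilon_i(y)-\langle\wt(x),h_i\rangle\}.
\end{equation}
The dual crystal $B^\vee$ is obtained from $B$ by reversing arrows and negating weights.

For a finite interval $J=[p,q]$ put $J^\circ=[p,q-1]$. A {\it $J$-component} of a crystal is a connected component for the arrows in $J^\circ$. A crystal is {\it regular} if, for every $J$, each $J$-component is the crystal of a finite dimensional irreducible $U_q(\gl_J)$-module. We use the following standard facts \cite{Kas91}. Tensor products and duals of regular crystals are regular. The $J$-component of an element $x$ of a regular crystal contains a unique {\it $J$-highest} element $x^J$, that is, one with $\varepsilon_i=0$ for all $i\in J^\circ$. It is reached from $x$ by operators $\te_i$ ($i\in J^\circ$). The weight $\wt(x^J)$ determines the $J$-component up to isomorphism, and each weight obtained from it by permuting $J$ occurs there exactly once.

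For dominant $\Lambda$, the crystal $\B(\Lambda)$ is regular, and it is generated by its highest weight element $u_\Lambda$ under the $\tf_i$. If $v\in\B(\Lambda)$ has weight $\Lambda-\sum n_i\alpha_i$, then $\varepsilon_i(v)\leq n_i$. Since $\varphi_i=\varepsilon_i+\langle\wt,h_i\rangle$ and raising operators only decrease the $n_i$, we see that
\begin{equation}\label{frozen}
\begin{minipage}{0.85\textwidth}
for all $i$ outside a finite set depending on $v$, both $\varepsilon_i$ and $\varphi_i$ vanish on $v$ and on every element obtained from $v$ by raising operators.
\end{minipage}
\end{equation}

\subsection{Tableaux and the signature rule}
Let $\cP$ be the set of partitions, and let $\mu'$ and $\ell(\mu)$ denote the conjugate and the length of $\mu$. Let $\B_\mu$ be the set of semistandard tableaux of shape $\mu$ with entries in $\Z$. We identify a tableau with its column word, read from right to left and from top to bottom, where the letter $j$ has weight $\epsilon_j$. Then $\B_\mu$ is a regular crystal. Likewise, the tableaux of a skew shape $\sigma/\beta$ with entries in $J$ form a regular $\gl_J$-crystal with character $s_{\sigma/\beta}$ \cite{KN}. An element of $\B_\nu^\vee$ is written as the reversed word in the {\it dual letters} $j^\vee$, of weight $-\epsilon_j$.

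By a {\it product} we mean a finite tensor product, in any order, of crystals $\B_\mu$, $\B_\nu^\vee$ and $\B(\Lambda)$ with $\Lambda$ dominant. An element of a product is a string of letters, dual letters and {\it $\Lambda$-terms}, the last being elements of the factors $\B(\Lambda)$. Its {\it $i$-signature} is obtained by writing
$$+\ \text{ for $i$ and $(i+1)^\vee$},\qquad -\ \text{ for $i+1$ and $i^\vee$},\qquad -^{\varepsilon_i(v)}+^{\varphi_i(v)}\ \text{ for a $\Lambda$-term $v$}.$$
After successively cancelling adjacent pairs $+-$, there remain $\varepsilon_i$ minus signs and $\varphi_i$ plus signs, and $\te_i$ acts on the term giving the rightmost remaining minus sign. In particular, raising operators decrease letters and increase dual letters. We write $\te_i^{\max}x=\te_i^{\,\varepsilon_i(x)}x$.

\subsection{Littlewood-Richardson coefficients}
We recall some notation and identities from \cite[Chapter I]{Mac}. For partitions, $c^\lambda_{\mu\nu}=c^{\lambda'}_{\mu'\nu'}$ is the coefficient of $s_\lambda$ in $s_\mu s_\nu$, and also that of $s_\nu$ in $s_{\lambda/\mu}$.

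For $\lambda,\kappa,\pi\in\Z_+^m$, let $c^\lambda_{\kappa\pi}$ be the coefficient of the Laurent Schur polynomial $s_\lambda$ in $s_\kappa s_\pi$, in $m$ variables. A partition with at most $m$ parts is regarded as an element of $\Z_+^m$. For $\pi^*=(-\pi_m,\ldots,-\pi_1)$ we have $s_{\pi^*}(x)=s_\pi(x^{-1})$ and $c^\lambda_{\kappa\pi^*}=c^\kappa_{\lambda\pi}$. For $\zeta\in\Z_+^{m+n}$, define $d^\zeta_{\alpha\rho}$ by
$$s_\zeta(x_1,\ldots,x_{m+n})=\sum_{\alpha\in\Z_+^m,\ \rho\in\Z_+^n}d^\zeta_{\alpha\rho}\,s_\alpha(x_1,\ldots,x_m)\,s_\rho(x_{m+1},\ldots,x_{m+n}).$$
(This number is written $c^\zeta_{\alpha\rho}$ in \cite{K11}.) If a tilde denotes the addition of one large integer $N$ to every entry, then for $\pi\in\cP$
\begin{equation}\label{shift}
c^{\td\zeta}_{\td\alpha\td\rho}=d^\zeta_{\alpha\rho},\qquad
c^{\td\lambda}_{\td\kappa\pi}=\begin{cases}c^\lambda_{\kappa\pi},&\text{if $\ell(\pi)\leq m$},\\ 0,&\text{otherwise}.\end{cases}
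\end{equation}

Finally, let $Y$ be a finite regular $\gl_J$-crystal and let $\phi,\psi$ be dominant weights of $\gl_J$. Then
\begin{equation}\label{LR}
\#\{\,y\in Y\,|\,\wt(y)=\psi-\phi,\ \varepsilon_i(y)\leq\langle\phi,h_i\rangle\ (i\in J^\circ)\,\}=[s_\psi]\,(s_\phi\cdot{\rm ch}\,Y),
\end{equation}
where $[s_\psi]$ extracts the coefficient of $s_\psi$. Indeed, by \eqref{tensor} both sides count the $J$-highest elements of weight $\psi$ in the tensor product of the $\gl_J$-crystal of highest weight $\phi$ with $Y$.

\section{Letters at infinity}
\subsection{The type of a connected crystal}
A {\it triple} is $t=(\lambda,\mu,\nu)$ with $\mu,\nu\in\cP$ and $\lambda\in\Z_+^m$ for some $m\geq0$. For $J=[p,q]$ put
$$t_J=\Lambda_\lambda+\sum_{j\geq1}\mu_j\epsilon_{p+j-1}-\sum_{j\geq1}\nu_j\epsilon_{q+1-j}.$$
For large $J$, the entries of $t_J$ above $m$ are the $m+\mu_j$ with $\mu_j>0$, its negative entries are the $-\nu_j$ with $\nu_j>0$, and replacing these by $m$ and $0$ gives $\Lambda_\lambda$. Hence $t_J$ determines $t$. Moreover, for large $J_0\subset J$, the weights $t_{J_0}$ and $t_J$ differ by a permutation of $J$.

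A connected regular crystal $C$ has {\it type $t$} if $\wt(x^J)=t_J$ for all large $J$, where $x\in C$. The choice of $x$ does not matter, because any two elements lie in one $J$-component for large $J$. The type, when it exists, is unique and invariant under isomorphism.

\begin{lem}\label{type}
Two connected regular crystals of the same type are isomorphic.
\end{lem}
\pf Let $t$ be the type, and take an element $x$ of the first crystal and $y$ of the second. Choose a large $J_0$ with $\wt(x^J)=\wt(y^J)=t_J$ for all $J\supset J_0$. Replacing $x,y$ by $x^{J_0},y^{J_0}$, we may assume that both have weight $t_{J_0}$. For $J\supset J_0$ their $J$-components are isomorphic, and each has exactly one element of weight $t_{J_0}$, so the isomorphism sends $x$ to $y$. An isomorphism of connected crystals is determined by the image of one element. These isomorphisms therefore extend one another, and their union is the required one. \qed

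\subsection{Components and highest weight elements}
Enlarge $\Z$ to the ordered alphabet $L\sqcup\Z\sqcup R$, where
$$\underbrace{l_1<l_2<\cdots}_{L}\ <\ \underbrace{\cdots<-1<0<1<\cdots}_{\Z}\ <\ \underbrace{\cdots<r_2<r_1}_{R}.$$
A {\it node} is a pair of consecutive letters. It lies in $L$, in $\Z$ or in $R$, and the nodes index the simple roots of $\gl_L\oplus\gl_\infty\oplus\gl_R$. We take $\bigoplus_j\Z\epsilon_{l_j}\oplus P\oplus\bigoplus_j\Z\epsilon_{r_j}$ as the weight lattice of this algebra. Its dominant weights are exactly the triples, under the identification
$$(\lambda,\mu,\nu)=\Lambda_\lambda+\sum_j\mu_j\epsilon_{l_j}-\sum_j\nu_j\epsilon_{r_j}.$$

For a product $X$, define $\wh X$ by allowing entries from $L\sqcup\Z$ in the tableaux of each factor $\B_\mu$, and entries from $\Z\sqcup R$ in the tableaux whose duals form each factor $\B_\nu^\vee$. The factors $\B(\Lambda)$ are unchanged. Thus $L$ supplies only letters, and $R$ only dual letters. Weights are additive as before, and $\varepsilon_i,\varphi_i$ are defined at every node $i$ by the signature rule, with $\Lambda$-terms contributing nothing at the nodes in $L$ and $R$. So \eqref{tensor} still holds. Call $y\in\wh X$ {\it highest} if $\varepsilon_i(y)=0$ at every node.

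Let $k$ be the total number of letters and dual letters in an element of $X$. An interval $K=[a,b]$ is a {\it core} of $y\in\wh X$ if
\begin{itemize}
\item[(i)] all letters and dual letters of $y$ come from $\{l_1,\ldots,l_k\}\cup K\cup\{r_k,\ldots,r_1\}$,
\item[(ii)] $\varepsilon_i$ and $\varphi_i$ vanish on the $\Lambda$-terms of $y$ for all $i\notin K^\circ$.
\end{itemize}
A highest element has a dominant weight $(\lambda,\mu,\nu)$ with $|\mu|,|\nu|\leq k$, so by \eqref{frozen} every large interval is a core of it.

Call $J=[p,q]$ {\it wide} for $K$ if $p+k<a$ and $b<q-k$. If $y$ has core $K$ and $J$ is wide for $K$, let $y_J$ be obtained from $y$ by the substitution
$$l_j\mapsto p+j-1,\qquad r_j\mapsto q+1-j\qquad(1\leq j\leq k).$$
The new letters are at most $a-2$, and the new dual letters are at least $b+2$. The substitution is thus strictly increasing on the alphabet in (i). Hence $y_J\in X$, and $y$ can be recovered from $y_J$.

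\begin{lem}\label{slide}
Let $y\in\wh X$ have core $K$, and let $J$ be wide for $K$.
\begin{itemize}
\item[(1)] $y$ is highest if and only if $y_J$ is $J$-highest.
\item[(2)] For every finite interval $J_1\supset J$, the elements $y_J$ and $y_{J_1}$ lie in the same $J_1$-component.
\end{itemize}
\end{lem}
\pf (1) For $i\in J^\circ$, the $i$-signature of $y_J$ is the signature of $y$ at the node
$$\begin{cases}(l_{i-p+1},\,l_{i-p+2}),&\text{if $p\leq i\leq a-2$},\\ (i,\,i+1),&\text{if $a-1\leq i\leq b$},\\ (r_{q+1-i},\,r_{q-i}),&\text{if $b+1\leq i\leq q-1$}.\end{cases}$$
At all other nodes the signature of $y$ is empty.

(2) It suffices to add one point to $J$. Apply $\te_i^{\max}$ to $y_J$ for $i=p-1,p,\ldots,p+k-2$ in turn. At each step only letters contribute to the $i$-signature, and the letter $i$ is absent. So every letter $i+1$ becomes $i$, and the result is $y_{[p-1,q]}$. In the same way, applying $\te_i^{\max}$ to $y_J$ for $i=q,q-1,\ldots,q-k+1$ changes every $i^\vee$ into $(i+1)^\vee$ and gives $y_{[p,q+1]}$. \qed\vskip 3mm

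By (2), for a highest $y$ all the elements $y_J$ lie in one connected component of $X$, which we denote by $C(y)$.

\begin{thm}\label{bijection}
For every product $X$, the map $y\mapsto C(y)$ is a bijection from the set of highest elements of $\wh X$ to the set of connected components of $X$. The component $C(y)$ has type $\wt(y)$.
\end{thm}
\pf Let $y$ be highest of weight $t$, and let $x\in C(y)$. By Lemma \ref{slide}, we have $x^J=y_J$ for all large $J$. Since $\wt(y_J)=t_J$, the type of $C(y)$ is $t$. Since $y_J$ determines $y$ for large $J$, the map is injective.

Now let $x\in X$ be arbitrary. By \eqref{frozen}, there is an interval $K=[a,b]$ which contains the letters and dual letters of $x$, and such that (ii) holds for everything obtained from $x$ by raising operators. Take $J=[p,q]$ wide for $K$ and put $z=x^J$. The letters of $z$ lie in $[p,b]$, and its dual letters lie in $[a,q]$.

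For $p\leq i\leq a-2$, only letters contribute to the $i$-signature of $z$. As $\varepsilon_i(z)=0$, the letter $i$ occurs at least as often as $i+1$. There are at most $k$ letters, so those less than $a$ lie in $[p,p+k-1]$. Likewise $(i+1)^\vee$ occurs at least as often as $i^\vee$ for $b+1\leq i\leq q-1$, so the dual letters greater than $b$ lie in $[q-k+1,q]$. Therefore $z=y_J$ for some $y\in\wh X$ with core $K$. By Lemma \ref{slide}(1), $y$ is highest, and $x\in C(y)$. \qed\vskip 3mm

For example, let $\B=\B_{(1)}$. For $X=\B\otimes\B(\Lambda_0)$ the only highest element is $l_1\otimes u_{\Lambda_0}$. For $X=\B(\Lambda_0)\otimes\B$ there are two, $u_{\Lambda_0}\otimes l_1$ and $u_{\Lambda_0}\otimes1$. So the first product is connected, while the second has two components.

\subsection{Counting highest weight elements}
For a product $X$ and triples $t,w$, put
$$M_X(t,w)=\#\{\,y\in\wh X\,|\,\wt(y)=w-t,\ \varepsilon_i(y)\leq\langle t,h_i\rangle\text{ at every node }i\,\}.$$
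Then $M_X(0,w)$ is the number of highest elements of weight $w$, where $0=(\emptyset,\emptyset,\emptyset)$. By \eqref{tensor}, an element $x\otimes y$ satisfies the inequalities for $t$ if and only if $x$ satisfies them for $t$ and $y$ satisfies them for $t+\wt(x)$. In that case $t+\wt(x)$ is dominant, since $\langle t+\wt(x),h_i\rangle\geq\varphi_i(x)\geq0$. Hence the matrices multiply:
\begin{equation}\label{mult}
M_{X\otimes Y}=M_XM_Y.
\end{equation}

\begin{prop}\label{count}
Let $t=(\lambda,\mu,\nu)$ with $\lambda\in\Z_+^m$. For $\kappa\in\Z_+^m$, $\rho\in\Z_+^n$, $\zeta\in\Z_+^{m+n}$ and $\sigma,\tau,\eta,\theta\in\cP$, we have
\begin{align}
M_{\B_\sigma}\big(t,(\kappa,\eta,\nu)\big)&=\sum_{\beta,\pi}c^\eta_{\beta\mu}\,c^{\sigma'}_{\beta'\pi}\,c^\lambda_{\kappa\pi^*},\label{M1}\\
M_{\B_\tau^\vee}\big(t,(\kappa,\mu,\theta)\big)&=\sum_{\gamma,\pi}c^\theta_{\gamma\nu}\,c^{\tau'}_{\gamma'\pi}\,c^\lambda_{\kappa\pi},\label{M2}\\
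M_{\B(\Lambda_\rho)}\big(t,(\zeta,\mu,\nu)\big)&=d^\zeta_{\lambda\rho},\label{M3}
\end{align}
where $\beta,\gamma,\pi\in\cP$ and $\ell(\pi)\leq m$. The other entries in row $t$ of these three matrices are zero.
\end{prop}
\pf The last assertion is clear from the weights. In each case, the prescribed weight of $y$ determines which letters occur in $y$, or which $\tf_i$ are needed to reach $y$ from $u_{\Lambda_\rho}$. We may thus replace $L$, $\Z$, $R$ by large finite intervals, outside which $\varepsilon_i(y)=0$, and apply \eqref{LR} to each of them. On a large interval $J=[p,q]$ of $\Z$, the weight $\Lambda_\lambda$ is the partition $\td\lambda'$ conjugate to $\td\lambda$, with $N=1-p$ in \eqref{shift}.

A tableau of shape $\sigma$ over $L\sqcup\Z$ is a pair consisting of a tableau of some shape $\beta$ over $L$ and a tableau of shape $\sigma/\beta$ over $\Z$. The conditions on the two are independent. There are $c^\eta_{\beta\mu}$ choices for the first. The number of choices for the second is
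$$[s_{\td\kappa'}]\,(s_{\td\lambda'}\,s_{\sigma/\beta})=\sum_{\pi\in\cP}c^{\sigma'}_{\beta'\pi}\,c^{\td\kappa}_{\td\lambda\pi}=\sum_{\ell(\pi)\leq m}c^{\sigma'}_{\beta'\pi}\,c^\lambda_{\kappa\pi^*}.$$
This proves \eqref{M1}.

A tableau of shape $\tau$ over $\Z\sqcup R$ consists of a tableau of some shape $\pi'$ over $\Z$ and a tableau of shape $\tau/\pi'$ over $R$. Taking duals inverts the variables in the characters. So the numbers of choices for the two parts are
$$[s_{\td\kappa'}(x)]\,\big(s_{\td\lambda'}(x)\,s_{\pi'}(x^{-1})\big)=c^{\td\lambda}_{\td\kappa\pi},\qquad
[s_\theta(x^{-1})]\,\big(s_\nu(x^{-1})\,s_{\tau/\pi'}(x^{-1})\big)=\sum_\gamma c^\theta_{\gamma\nu}\,c^{\tau'}_{\gamma'\pi}.$$
With \eqref{shift}, this proves \eqref{M2}.

Finally, the $J$-component of $u_{\Lambda_\rho}$ has character $s_{\td\rho'}$, and $[s_{\td\zeta'}]\,(s_{\td\lambda'}s_{\td\rho'})=d^\zeta_{\lambda\rho}$. This proves \eqref{M3}. \qed

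\section{Realization of extremal weight crystals}
Put $\B_{\mu,\nu}=\B_\mu\otimes\B_\nu^\vee$, and for a triple $t=(\lambda,\mu,\nu)$ put
$$\B[t]=\B_{\mu,\nu}\otimes\B(\Lambda_\lambda).$$
We write $B^{\oplus c}$ for the disjoint union of $c$ copies of $B$.

\begin{prop}\label{decomp}
The crystal $\B[t]$ is connected of type $t$. In particular, the $\B[t]$ are pairwise non-isomorphic. For every product $Y$,
$$\B[t]\otimes Y\simeq\bigsqcup_w\B[w]^{\oplus M_Y(t,w)}.$$
\end{prop}
\pf When $m=0$, only $\pi=\emptyset$ occurs in Proposition \ref{count}. The matrices of $\B_\mu$, $\B_\nu^\vee$ and $\B(\Lambda_\lambda)$ then have a single non-zero entry, equal to $1$, in the rows $0$, $(\emptyset,\mu,\emptyset)$ and $(\emptyset,\mu,\nu)$ respectively. These entries give the steps
$$0\longrightarrow(\emptyset,\mu,\emptyset)\longrightarrow(\emptyset,\mu,\nu)\longrightarrow(\lambda,\mu,\nu).$$
By \eqref{mult}, $M_{\B[t]}(0,w)=\delta_{tw}$, and Theorem \ref{bijection} gives the first assertion. By \eqref{mult} again, $M_{\B[t]\otimes Y}(0,w)=M_Y(t,w)$. So $\B[t]\otimes Y$ is a union of components having a type, and $M_Y(t,w)$ of them have type $w$. By Lemma \ref{type}, these are isomorphic to $\B[w]$. \qed\vskip 3mm

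The next statement is \cite[Theorem 4.6]{K11} for non-negative level. It is not needed for the proof of Theorem \ref{main}, but it shows that the $\B[t]$ are Kashiwara's crystals. We recall from \cite[Sections 3, 4 and 8]{Kas94} that
$$\B(\xi)=\{\,v\in\B(\infty)\otimes T_\xi\otimes\B(-\infty)\,|\,v^*\text{ is extremal}\,\},$$
where $(v_1\otimes t_\xi\otimes v_2)^*=v_1^*\otimes t_{-\xi-\wt(v_1)-\wt(v_2)}\otimes v_2^*$. This crystal is regular and contains $u_\xi=u_\infty\otimes t_\xi\otimes u_{-\infty}$. For $\gl_J$, the same construction yields the crystal of the irreducible module whose highest weight is the decreasing rearrangement $\xi^J$ of $\xi$ on $J$.

\begin{thm}\label{realization}
For $\xi\in P$ of level $m\geq0$, there is a unique triple $t$ with $\B(\xi)\simeq\B[t]$. Every triple occurs.
\end{thm}
\pf Let $v=v_1\otimes t_\xi\otimes v_2\in\B(\xi)$. For large $J$, the elements $v_1$ and $v_2$ lie in the copies of $\B(\pm\infty)$ for $\gl_J$, and these copies are compatible with $*$ and with the operators indexed by $J^\circ$. Since $v^*$ is extremal, it is extremal for $\gl_J$. So $v$ lies in the extremal weight $\gl_J$-crystal through $u_\xi$, which is connected of highest weight $\xi^J$. Thus $\B(\xi)$ is connected, and $\wt(u_\xi^J)=\xi^J$ for large $J$.

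Let $\mu$ list the numbers $\xi_j-m>0$, and let $\nu$ list the numbers $-\xi_j>0$. Replacing the corresponding entries of $\xi$ by $m$ and $0$ and sorting gives a dominant weight $\Lambda_\lambda$. For $t=(\lambda,\mu,\nu)$ we have $\xi^J=t_J$ for large $J$, so $\B(\xi)$ has type $t$. Now apply Lemma \ref{type} and Proposition \ref{decomp}. A given $t$ arises from $\xi=t_J$ with $J$ large. \qed

\section{Tensor product of extremal weight crystals}
\subsection{Littlewood-Richardson rule}

\begin{thm}[{Kwon \cite[Theorem 5.14]{K11}}]\label{main}
Let $m,n\geq0$, $\lambda\in\Z_+^m$, $\rho\in\Z_+^n$ and $\mu,\nu,\sigma,\tau\in\cP$. Then
$$\big(\B_{\mu,\nu}\otimes\B(\Lambda_\lambda)\big)\otimes\big(\B_{\sigma,\tau}\otimes\B(\Lambda_\rho)\big)\simeq\bigsqcup_{\substack{\zeta\in\Z_+^{m+n}\\ \eta,\theta\in\cP}}\big(\B_{\eta,\theta}\otimes\B(\Lambda_\zeta)\big)^{\oplus c^{(\zeta,\eta,\theta)}_{(\lambda,\mu,\nu),(\rho,\sigma,\tau)}},$$
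where
\begin{align*}
c^{(\zeta,\eta,\theta)}_{(\lambda,\mu,\nu),(\rho,\sigma,\tau)}&=\sum_{\alpha\in\Z_+^m}\ \sum_{\beta,\gamma\in\cP}d^\zeta_{\alpha\rho}\,c^\eta_{\beta\mu}\,c^\theta_{\gamma\nu}\,c^{(\lambda,\sigma,\tau)}_{(\alpha,\beta,\gamma)},\\
c^{(\lambda,\sigma,\tau)}_{(\alpha,\beta,\gamma)}&=\sum_{\kappa\in\Z_+^m}\ \sum_{\substack{\pi,\omega\in\cP\\ \ell(\pi),\ell(\omega)\leq m}}c^\lambda_{\kappa\pi^*}\,c^{\sigma'}_{\beta'\pi}\,c^\kappa_{\alpha\omega}\,c^{\tau'}_{\gamma'\omega}.
\end{align*}
\end{thm}
\pf By Proposition \ref{decomp} and \eqref{mult}, the multiplicity is the entry of the matrix $M_{\B_\sigma}M_{\B_\tau^\vee}M_{\B(\Lambda_\rho)}$ in row $(\lambda,\mu,\nu)$ and column $(\zeta,\eta,\theta)$. By Proposition \ref{count}, it is a sum over the chains
$$(\lambda,\mu,\nu)\longrightarrow(\kappa,\eta,\nu)\longrightarrow(\alpha,\eta,\theta)\longrightarrow(\zeta,\eta,\theta)\qquad(\kappa,\alpha\in\Z_+^m),$$
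and it equals
$$\sum_{\kappa,\alpha}\Big(\sum_{\beta,\pi}c^\eta_{\beta\mu}\,c^{\sigma'}_{\beta'\pi}\,c^\lambda_{\kappa\pi^*}\Big)\Big(\sum_{\gamma,\omega}c^\theta_{\gamma\nu}\,c^{\tau'}_{\gamma'\omega}\,c^\kappa_{\alpha\omega}\Big)\,d^\zeta_{\alpha\rho}.$$
This is the stated formula. \qed

\subsection{Grothendieck ring}
We finish by deducing \cite[Theorems 5.1 and 5.7]{K11}. Let $\mathcal C$ be the category of disjoint unions of crystals $\B[(\lambda,\mu,\nu)]$ in which every multiplicity is finite and only finitely many pairs $(\mu,\nu)$ occur. Let $\K$ be its Grothendieck group with respect to disjoint union.

Let $\R$ be the ring of all formal integral series in commuting variables $z_k$ ($k\in\Z$). Let $\cD$ be the Ore extension of $\Q\otimes\R$ by commuting variables $s_n^\pm$ ($n\geq1$) with
$$s_n^\pm f=fs_n^\pm+\partial_n^\pm(f),\qquad\partial_n^\pm=(-1)^{n-1}\sum_{k\in\Z}z_{k\mp n}\frac{\partial}{\partial z_k}.$$
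Write the power sum as $\mathsf p_n=\sum_\sigma a_\sigma s_\sigma$, and put $P_n^+=\sum_\sigma a_\sigma[\B_\sigma^\vee]$ and $P_n^-=\sum_\sigma a_\sigma[\B_\sigma]$.

\begin{cor}
The category $\mathcal C$ is closed under tensor product, hence monoidal. There is an anti-isomorphism of algebras $\cD\to\Q\otimes\K$ with $z_k\mapsto[\B(\Lambda_k)]$ and $s_n^\pm\mapsto P_n^\pm$.
\end{cor}
\pf Fix $\mu,\nu,\sigma,\tau$ in Theorem \ref{main}. Only finitely many $(\eta,\theta)$ occur, since $|\eta|\leq|\mu|+|\sigma|$ and $|\theta|\leq|\nu|+|\tau|$. A given $\zeta$ arises from finitely many $(\alpha,\rho)$, and a given $\alpha$ from finitely many $\lambda$. So $\mathcal C$ is closed under tensor product.

Let $\K^{\rm h.w.}\subset\K$ consist of all formal integral combinations of the $[\B(\Lambda_\lambda)]$. Each element of $\K$ is uniquely a finite sum $\sum[\B_{\mu,\nu}]f_{\mu\nu}$ with $f_{\mu\nu}\in\K^{\rm h.w.}$. By the case $m=n=0$ of Theorem \ref{main}, the $[\B_{\mu,\nu}]$ multiply like $s_\mu\otimes s_\nu$. Hence the $P_n^\pm$ commute, and the monomials in them form a basis of $\Q\otimes\K$ as a right $\Q\otimes\K^{\rm h.w.}$-module.

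Regard $f\in\K^{\rm h.w.}$ as the linear form on $\bigoplus_{m\geq0}\Z[x_1^{\pm1},\ldots,x_m^{\pm1}]^{S_m}$ whose value at $s_\lambda$ is the coefficient of $[\B(\Lambda_\lambda)]$ in $f$. Put $F_m=\prod_{i=1}^m\sum_kz_kx_i^k$. The coefficients of the monomials in $z$ in $F_m$ are the monomial symmetric Laurent polynomials, which form a basis. So $f\mapsto\sum_mf(F_m)$ is an additive bijection $\K^{\rm h.w.}\to\R$, and it sends $[\B(\Lambda_k)]$ to $z_k$. By Theorem \ref{main}, the product of $\K^{\rm h.w.}$ has structure constants $d^\zeta_{\alpha\rho}$, so it is dual to splitting the variables into two groups. Under this splitting $F_{m+n}$ becomes $F_m\otimes F_n$, so the bijection is a ring isomorphism.

For a symmetric function $g$, let $f\circ g(x^{\pm1})$ be the form $s\mapsto f(g(x^{\pm1})s)$. Theorem \ref{main} gives
$$f\,[\B_\sigma^\vee]=\sum_{\beta,\pi}c^\sigma_{\beta\pi'}[\B_\beta^\vee]\,\big(f\circ s_\pi(x)\big),\qquad f\,[\B_\sigma]=\sum_{\beta,\pi}c^\sigma_{\beta\pi'}[\B_\beta]\,\big(f\circ s_\pi(x^{-1})\big).$$
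The linear map $s_\sigma\mapsto\sum c^\sigma_{\beta\pi'}s_\beta\otimes s_\pi$ is the coproduct of symmetric functions followed by conjugation in the second factor. It sends $\mathsf p_n$ to $\mathsf p_n\otimes1+(-1)^{n-1}1\otimes\mathsf p_n$. Since $\partial_n^\pm F_m=(-1)^{n-1}\mathsf p_n(x^{\pm1})F_m$, we get
$$fP_n^\pm=P_n^\pm f+(-1)^{n-1}f\circ\mathsf p_n(x^{\pm1})=P_n^\pm f+\partial_n^\pm(f).$$
These are the relations of $\cD$ in the opposite order, and the monomials in the $s_n^\pm$ form a basis of $\cD$ as a left $\Q\otimes\R$-module. The assertion follows. \qed

\end{document}
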